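\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal genus in products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gauge theory bounds from below the genus of an embedded surface in a product of two closed surfaces. The exact minimum is known when one factor is a sphere or a torus. We consider factors of distinct genera $h>g\geq 2$. For every homology class $\alpha$ whose degrees $a$ and $b$ over the factors satisfy $ab\,\alpha^2\geq 0$, we show that the least complexity of a smoothly embedded representative is $|\alpha^2|+|a|(2h-2)+|b|(2g-2)$. This includes all classes of square zero. It gives the minimal genus of these classes up to an additive constant, and exactly when $ab\,\alpha^2>0$ and $|a|\geq 2$. For the remaining classes the formula can fail, but it is correct up to a factor of three.
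\end{abstract}

\maketitle

\section{Introduction}

Given a closed, oriented, smooth 4-manifold $X$ and a class $\alpha\in H_2(X;\Z)$, the minimal genus problem asks for the least genus $G(\alpha)$ of a connected, oriented, smoothly embedded surface representing $\alpha$; see \cite{Lawson} for a survey. There is a second version, modelled on the Thurston norm, which allows disconnected surfaces \cite{Kronheimer}. The complexity of a surface $S$ with components $S_j$ is
$$\chi_-(S)=\sum_j\max\{0,-\chi(S_j)\},$$
and we write $x(\alpha)$ for the least complexity of an embedded representative of $\alpha$. \\

The main lower bound for both functions is the adjunction inequality \cite{KM, MST, OS}. It is attained by complex curves, but these represent few classes, and so the functions themselves are known on few manifolds. The standard examples are $\mathbb{CP}^2$ \cite{KM}, the two sphere bundles over the sphere \cite{Ruberman}, and sphere bundles over other surfaces \cite{LL1}. For manifolds with a free circle action, Kronheimer \cite{Kronheimer} and Friedl and Vidussi \cite{FV} related $x$ to the Thurston norm of the quotient. Nakashima \cite{Nakashima} determined $G$ for the product of a torus with any closed oriented surface. \\

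This leaves the products of two surfaces of genus at least two, which are of general type. Let $\Sigma$ and $F$ be closed, connected, oriented surfaces of genera $h\geq g\geq 2$, and let $X=\Sigma\times F$. Each class in $H_2(X;\Z)$ has the form
$$\alpha=a[\Sigma]+b[F]+\mu,\qquad \mu\in H_1(\Sigma;\Z)\otimes H_1(F;\Z).$$
We set
$$A=a(2h-2),\qquad B=b(2g-2),\qquad N(\alpha)=|\alpha^2|+|A|+|B|.$$

One may represent $\alpha$ by copies of the two factors and products of curves, and then smooth the double points. However, $\mu$ can be arbitrarily large while $\alpha^2$ stays fixed, and then this surface will usually have many double points of both signs. Our main result is that, when the genera differ, all of this cancellation can be carried out geometrically.

\begin{theorem}\label{main}
Suppose that $h>g\geq 2$. If $ab\,\alpha^2\geq 0$, then
$$x(\alpha)=N(\alpha).$$
If $ab\,\alpha^2<0$, then
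$$N(\alpha)-2\min\{|\alpha^2|,|A|,|B|\}\leq x(\alpha)\leq N(\alpha).$$
In particular, $N(\alpha)/3\leq x(\alpha)\leq N(\alpha)$ for every class $\alpha$.
\end{theorem}

For connected surfaces we have the following statement:

\begin{theorem}\label{genus}
Suppose that $h>g\geq 2$, that $\alpha\neq 0$, and that $ab\,\alpha^2\geq 0$. Then
$$1+\tfrac12N(\alpha)\leq G(\alpha)\leq 2h+1+\tfrac12N(\alpha).$$
If $ab\,\alpha^2>0$ and $|a|\geq 2$, then $G(\alpha)=1+\frac12N(\alpha)$.
\end{theorem}

The sign hypothesis cannot be removed from the first theorem, nor the additive error from the second (Section \ref{examples}). These results fall short of a complete solution. We do not find the exact value of $x(\alpha)$ when $ab\,\alpha^2<0$. When $g=h$ we need an arithmetic hypothesis on $\alpha$, which is stated in Theorem \ref{equal}. \\

To construct the surfaces, we choose $h$ disjoint one-holed tori in $\Sigma$ and represent one part of $\alpha$ over each. Over a single one-holed torus, level sets of circle-valued functions give a representative whose double points all have the same sign. It remains to choose the one-holed tori so that these signs agree. The numbers of double points are governed by the diagonal entries of an alternating form on $H_1(\Sigma;\Z)$, and we will see that a change of symplectic basis can alter these entries freely, subject to their sum and to one congruence. When $h>g$ the form is degenerate, and the congruence then allows us to collect all the double points over the first one-holed torus. \\

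The closest earlier work is that of Nakashima \cite{Nakashima}. Our construction over a single one-holed torus is a variant of his, which uses the circle sums of B.-H. Li and T.-J. Li \cite{LL2}. Dorfmeister and Li \cite{DL} distribute a class among the pieces of a fiber sum in a similar spirit when they compute the symplectic cone of $T^2\times F$. The algebra in Section \ref{algebra} is a symplectic analogue of results of Fillmore \cite{Fillmore} and of Laffey and Reams \cite{LR} on the diagonals of similar matrices.

\section{Homology and the adjunction inequality}

In this section we fix notation and recall the lower bound. Homology has integer coefficients, and surfaces in $X$ are closed, oriented and smooth.

\subsection{The intersection form}

The classes $[\Sigma]$ and $[F]$ have square zero, meet once, and are orthogonal to $H_1(\Sigma)\otimes H_1(F)$. On this last summand we have
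$$(u\otimes v)\cdot(u'\otimes v')=-(u\cdot u')(v\cdot v').$$

A class $\mu=\sum_k u_k\otimes v_k$ determines a map $L\co H_1(\Sigma)\to H_1(F)$, given by $L(y)=\sum_k(y\cdot u_k)v_k$. We define an alternating form on $H_1(\Sigma)$ by
$$\beta(y,z)=-L(y)\cdot L(z).$$
Let $e_1,f_1,\ldots,e_h,f_h$ be a symplectic basis of $H_1(\Sigma)$, with $e_i\cdot f_i=1$, and write
$$\mu=\sum_{i=1}^h(e_i\otimes v_i+f_i\otimes w_i).$$
Then $L(e_i)=w_i$ and $L(f_i)=-v_i$. We call the integers
$$q_i=\beta(e_i,f_i)=-v_i\cdot w_i$$
the diagonal entries of $\beta$ in this basis. They satisfy
\begin{equation}\label{square}
\tfrac12\alpha^2=ab+q_1+\cdots+q_h.
\end{equation}
Their sum therefore does not depend on the basis, and we denote it by $\operatorname{tr}\beta$.

\subsection{The lower bound}

We use the adjunction inequality in the following form. Let $X$ be a closed symplectic 4-manifold with $b^+>1$ and canonical class $K$, and let $S\subset X$ be a connected embedded surface of positive genus. Then
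\begin{equation}\label{adjunction}
-\chi(S)\geq S\cdot S+|K\cdot S|.
\end{equation}
Indeed, Taubes showed that $K$ is a Seiberg--Witten basic class and that $X$ has simple type \cite{T1, T2}. The inequality then follows from \cite{KM, MST} when $S\cdot S\geq 0$, and from \cite{OS} when $S\cdot S<0$.

\begin{lemma}\label{lower}
If $ab\,\alpha^2\geq 0$, then $x(\alpha)\geq N(\alpha)$. Otherwise,
$$x(\alpha)\geq N(\alpha)-2\min\{|\alpha^2|,|A|,|B|\}.$$
\end{lemma}

\begin{proof}
The product symplectic structure has $K\cdot\alpha=A+B$, and $b^+(X)=2gh+1$. Since $X$ is aspherical, we may discard any spheres from a representative of $\alpha$. Summing \eqref{adjunction} over the remaining components, which are disjoint, gives $x(\alpha)\geq\alpha^2+|A+B|$. Reversing the orientation of $F$ changes the signs of $B$ and $\alpha^2$ and leaves $x(\alpha)$ unchanged. Thus
$$x(\alpha)\geq\max\{\alpha^2+|A+B|,\ -\alpha^2+|A-B|\}.$$
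If $AB\,\alpha^2\geq 0$, one of these two terms is $N(\alpha)$. If $AB\,\alpha^2<0$, they are $N(\alpha)-2|\alpha^2|$ and $N(\alpha)-2\min\{|A|,|B|\}$, in some order.
\end{proof}

\section{Alternating forms and symplectic bases}\label{algebra}

Throughout this section $V=H_1(\Sigma)$, and $J$ denotes its intersection form.

\subsection{The modulus of a form}

\begin{definition}
The modulus $m\geq 0$ of an integral alternating form $\beta$ on $V$ is the greatest common divisor of the values $\beta(y,z)$, taken over all pairs with $y\cdot z=0$.
\end{definition}

As usual, congruence modulo $0$ means equality.

\begin{lemma}\label{modulus}
There is an integer $c$ with $\beta\equiv cJ \pmod m$. If $\beta$ is degenerate, we may take $c=0$.
\end{lemma}

\begin{proof}
Choose a symplectic basis. Modulo $m$, the form $\beta$ vanishes on each pair of basis vectors other than the pairs $\{e_i,f_i\}$. Since $(e_i+e_j)\cdot(f_i-f_j)=0$ for $i\neq j$, its diagonal entries are congruent to one another. This proves the first claim. If $\beta$ is degenerate, choose a primitive vector $e$ in its radical and a vector $f$ with $e\cdot f=1$. Then $c\equiv\beta(e,f)=0$.
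\end{proof}

We will need to know that the greatest common divisor is attained by a single pair.

\begin{lemma}\label{pair}
If $\beta$ has modulus $1$, then there are $y,z\in V$ with $y\cdot z=0$ and $\beta(y,z)=1$.
\end{lemma}

\begin{proof}
Define $T\co V\to V$ by $\beta(y,z)=Ty\cdot z$. Say that $y$ is good at a prime $p$ if $y$ and $Ty$ are linearly independent modulo $p$. It suffices to find a vector $y$ which is good at every prime. For then, since $J$ is unimodular, the map $z\mapsto(y\cdot z,\ Ty\cdot z)$ is onto $\Z^2$.

Since the modulus is $1$, the map $T$ is not a scalar modulo any prime. Hence for each $p$ some vector is good at $p$. Furthermore, a complex eigenspace $E_\lambda$ of $T$ is the radical of the nonzero alternating form $\beta-\lambda J$, and so it has codimension at least two.

Choose $y_0\in V$ outside all the $E_\lambda$. It is good at all primes outside a finite set $\Pi$. Next choose $y_1\in V$ so that $y_0+y_1$ is good at each prime in $\Pi$, and so that $y_1$ lies in none of the subspaces $E_\lambda+\C y_0$. This is possible because the first condition holds on a coset of a finite index sublattice, and no such coset is covered by finitely many proper subspaces.

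The vector $y(t)=y_0+ty_1$ lies in no $E_\lambda$ for any $t\in\C$. Therefore the $2\times2$ minors of the matrix with columns $y(t)$ and $Ty(t)$ have no common complex root, and some $\Z[t]$-linear combination of them is a nonzero integer $D$. For every integer $t$, the vector $y(t)$ is good at all primes not dividing $D$. Now choose $t$ with $t\equiv1$ modulo the primes in $\Pi$, and $t\equiv0$ modulo the other primes dividing $D$. Then $y(t)$ is good at every prime.
\end{proof}

\subsection{Prescribing the diagonal}

\begin{lemma}\label{diagonal}
Suppose that $m>0$ and $\beta\equiv cJ\pmod m$. Given any integers $r_2,\ldots,r_h$ congruent to $c$ modulo $m$, there is a symplectic basis in which $q_i=r_i$ for all $i\geq 2$.
\end{lemma}

\begin{proof}
Replacing $\beta$ by $(\beta-cJ)/m$, we may assume that $m=1$. Let $e_1$ and $e_2$ be the two vectors given by Lemma \ref{pair}. Since $\beta(e_1,e_2)=1$, they are independent modulo every prime. They span a $J$-isotropic direct summand of $V$, and so they extend to a basis $e_1,\ldots,e_h$ of a Lagrangian direct summand. By adding a multiple of $e_2$ to each of $e_3,\ldots,e_h$, we can arrange that
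$$\beta(e_1,e_j)=1\qquad\text{for all } j\geq 2.$$
Extend these vectors to a symplectic basis. For $j\geq2$ and $s\in\Z$, the substitution
$$f_1\mapsto f_1+se_j,\qquad f_j\mapsto f_j+se_1$$
gives another symplectic basis. It adds $s$ to $q_1$, subtracts $s$ from $q_j$, and preserves the other diagonal entries and all the $e_i$. We apply one such substitution for each $j\geq 2$.
\end{proof}

\begin{definition}
A symplectic basis is adapted to $\alpha$ if $q_2=\cdots=q_h=0$.
\end{definition}

\begin{lemma}\label{adapted}
If $\beta$ is degenerate or has modulus $1$, then $\alpha$ has an adapted basis. In particular, every class has an adapted basis when $h>g$.
\end{lemma}

\begin{proof}
In either case we may take $c=0$. If $m=0$, then $\beta=0$ and every basis is adapted. If $m>0$, we apply Lemma \ref{diagonal}. When $h>g$ the map $L$ has a nonzero kernel, which lies in the radical of $\beta$.
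\end{proof}

\section{Constructing surfaces}

We use two standard facts about surfaces; see Chapter 6 of \cite{FM}. Every first homology class is a multiple of the class of a nonseparating simple closed curve. Every symplectic basis is represented by simple closed curves $e_i,f_i$, with $e_i$ meeting $f_i$ transversely once, lying in the interiors of disjoint one-holed tori $H_i$. We use the same letter for an oriented curve and its class.

\subsection{Spirals}

Let $\gamma\subset F$ be an oriented simple closed curve with a coordinate $s\co\gamma\to\R/\Z$.

\begin{definition}
Given an integer $a$ and a smooth map $\theta\co\Sigma\to\R/\Z$, define
$$\Theta\co\Sigma\times\gamma\to\R/\Z,\qquad\Theta(p,p')=\theta(p)+a\,s(p').$$
A horizontal spiral is a regular level set of $\Theta$. A vertical spiral is defined in the same way, with the roles of $\Sigma$ and $F$ exchanged.
\end{definition}

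A horizontal spiral is Poincar\'e dual in $\Sigma\times\gamma$ to $[d\theta]+a[ds]$. With a suitable orientation convention its class is
$$a[\Sigma]+u\otimes\gamma,$$
where $u$ is Poincar\'e dual to $\pm[d\theta]$ in $\Sigma$. Every $u\in H_1(\Sigma)$ arises in this way. If $a\neq0$ the spiral is an $|a|$-sheeted covering space of $\Sigma$, and if $a=0$ it is a possibly empty union of tori. In both cases it has Euler characteristic $-|a|(2h-2)$, has no spherical components, and has trivial normal bundle in $X$.

\subsection{A single one-holed torus}

Let $H\subset\Sigma$ be a one-holed torus with curves $e,f$ as above, and let $t\co f\to\R/\Z$ be a coordinate. There is a smooth map $\theta_0\co\Sigma\to\R/\Z$ which restricts to $t$ on $f$, vanishes outside a compact subset of the interior of $H$, and has $e$ as the regular level set $\theta_0^{-1}(1/2)$. To obtain it, regard $H$ as the square torus minus a small disk, take a coordinate projection, and modify it near that disk.

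\begin{lemma}\label{block}
Let $a,b,n\in\Z$ and $w\in H_1(F)$. There are a horizontal spiral $P\subset\Sigma\times\gamma$ and a vertical spiral $P'\subset f\times F$ such that:
\begin{enumerate}
\item
$[P]=a[\Sigma]+n\,e\otimes\gamma$ and $[P']=b[F]+f\otimes w$,
\item
$P$ and $P'$ meet transversely in exactly $|P\cdot P'|$ points, and
\item
The part of $P$ over $\Sigma\setminus H$ is $(\Sigma\setminus H)\times Z$, for a set $Z\subset F$ of $|a|$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta=\pm n\theta_0+as$, with the sign required by (1), and let $P=\Theta^{-1}(r)$ for a regular value $r\neq0$. Then (3) holds. Let $\Theta'=\varphi+bt$ on $f\times F$, where $\varphi\co F\to\R/\Z$ is in the homotopy class required by (1). After a homotopy, the restriction of $\varphi$ to $\gamma$ is an integer multiple of $s$. Let $P'=(\Theta')^{-1}(r')$ for a regular value $r'$.

The intersection $P\cap P'$ lies in the torus $f\times\gamma$. On this torus $\Theta$ and $\Theta'$ are linear functions of $t$ and $s$. Let $\Delta$ be the determinant of this pair of functions.

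Suppose that $\Delta\neq0$. Choose a coordinate $\rho$ normal to $f$ in $\Sigma$, and a coordinate $\rho'$ normal to $\gamma$ in $F$. Near the torus, $P$ is cut out and co-oriented by $(\rho',\Theta)$, and $P'$ by $(\rho,\Theta')$, each up to an overall sign. Along the torus, the Jacobian of these four functions is the constant $\pm\Delta$. Hence all the intersections are transverse and have the same sign, which proves (2).

Suppose that $\Delta=0$. If $a=n=0$, then $P$ is empty. Otherwise $P$ meets $f\times\gamma$ in finitely many circles, and $\Theta'$ is constant on each of them. Choosing $r'$ different from these constants makes $P$ and $P'$ disjoint.
\end{proof}

\subsection{Assembling the pieces}

\begin{lemma}\label{assemble}
For any symplectic basis of $H_1(\Sigma)$, we have
$$x(\alpha)\leq|A|+|B|+2|ab+q_1|+2\sum_{i\geq2}|q_i|.$$
\end{lemma}

\begin{proof}
Write $v_i=n_i\gamma_i$ for simple closed curves $\gamma_i\subset F$. Apply Lemma \ref{block} to each $H_i$, using the data $(a,b,n_1,w_1)$ for $i=1$ and $(0,0,n_i,w_i)$ for $i\geq2$. We obtain surfaces $P_i$ and $P_i'$ whose classes sum to $\alpha$, with
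$$P_1\cdot P_1'=ab+q_1,\qquad P_i\cdot P_i'=q_i\quad(i\geq2).$$

For $i\geq2$, the union $P_i\cup P_i'$ lies in $H_i\times\Gamma_i$, where $\Gamma_i\subset F$ is a finite union of smooth curves. The surface $P_1'$ lies over $H_1$, and the part of $P_1$ over $H_i$ is $H_i\times Z$. We move each pair $P_i,P_i'$ with $i\geq 2$ by an isotopy of $F$ which takes $\Gamma_i$ off the finite set $Z$. Then surfaces with different indices are disjoint.

The total Euler characteristic of these surfaces is $-|A|-|B|$. The oriented smoothing of a transverse double point preserves the homology class and lowers the Euler characteristic by two. After smoothing every double point we have an embedded representative of $\alpha$. It has no spherical components, and its complexity is the stated bound.
\end{proof}

\section{Complexity and genus}

\subsection{The minimal complexity}

\begin{proof}[Proof of Theorem \ref{main}]
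By Lemma \ref{adapted}, the class $\alpha$ has an adapted basis. In this basis \eqref{square} reads $ab+q_1=\alpha^2/2$, and so Lemma \ref{assemble} gives $x(\alpha)\leq N(\alpha)$. The lower bounds are Lemma \ref{lower}.
\end{proof}

\subsection{Connected representatives}

We now prove Theorem \ref{genus}. A connected representative of a nonzero class has positive genus, and so $2G(\alpha)-2\geq x(\alpha)$. The lower bound therefore follows from Lemma \ref{lower}. The upper bounds are the next two lemmas. \\

In both proofs we use the following observation. If $\gamma\subset F$ is a nonseparating simple closed curve and $w\cdot\gamma=0$, then $w$ is represented by a loop, not necessarily simple, in the connected surface $F\setminus\gamma$. In an adapted basis we may write $v_i=n_i\gamma_i$ with $\gamma_i$ nonseparating and with $w_i\cdot\gamma_i=0$ for $i\geq2$. This last condition is automatic if $v_i\neq 0$, and if $v_i=0$ we choose $\gamma_i$ to satisfy it.

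\begin{lemma}\label{components}
If $\alpha$ has an adapted basis, then $G(\alpha)\leq2h+1+\frac12N(\alpha)$.
\end{lemma}

\begin{proof}
Let $Q\subset X$ be a connected surface of positive genus with a tubular neighborhood $Q\times\C$, and let $\eta\co Q\to\R/\Z$ represent a primitive cohomology class. For $d\geq1$ and small $\epsilon>0$, the surface
$$\{(p,z)\in Q\times\C: z^d=\epsilon\exp(2\pi i\eta(p))\}$$
is connected, represents $d[Q]$, and has Euler characteristic $d\chi(Q)$. We call it a $d$-cable of $Q$. Near a transverse intersection of $Q$ with another surface, it consists of $d$ nearly parallel sheets.

We begin with $H_1$, omitting below any summand which is zero. Write
$$a[\Sigma]+n_1e_1\otimes\gamma_1=d\,(a_0[\Sigma]+n_0e_1\otimes\gamma_1),\qquad\gcd(a_0,n_0)=1.$$
Let $P$ be the horizontal spiral of Lemma \ref{block} for $(a_0,n_0)$. It is connected. When $a_0\neq0$ this is because its monodromy over $f_1$ is transitive, and when $a_0=0$ we take $r=1/2$, so that $P=e_1\times\gamma_1$.

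If $b\neq0$, write $b[F]+f_1\otimes w_1$ as $d'$ times a primitive class, and let $P'$ be the vertical spiral of Lemma \ref{block} for that class. It is connected for the same reason. If $b=0$, write $w_1=d'\delta+w'$, where $d'\geq 0$, the simple closed curve $\delta$ meets $\gamma_1$ transversely once, and $w'\cdot\gamma_1=0$. In this case take $P'=f_1\times\delta$, which meets $P$ transversely in $|n_0|$ points of equal sign. We also need a torus representing $f_1\otimes w'$. To get it, let $f_1\times I\subset H_1$ be an annulus parallel to $f_1$ and disjoint from it, choose an embedded loop in the 3-manifold $I\times(F\setminus\gamma_1)$ representing $w'$, and multiply this loop by $f_1$. This torus misses $P$ and $P'$.

Now take a thin $d$-cable of $P$ and a thin $d'$-cable of $P'$. They meet in $|ab+q_1|=|\alpha^2|/2$ points, which we smooth. So far we have at most three components. Over $\Sigma\setminus H_1$ they lie in $(\Sigma\setminus H_1)\times U$, where $U\subset F$ is a union of small disks.

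For $i\geq2$, choose disjoint loops in $F\setminus U$ representing $v_i$ and $w_i$. As above, these give disjoint embedded tori over $H_i$ representing $e_i\otimes v_i$ and $f_i\otimes w_i$. Altogether we have an embedded representative of $\alpha$ with at most $2h+1$ components and with Euler characteristic $-N(\alpha)$. The sum of the genera of its components is at most $2h+1+N(\alpha)/2$, and we may join them by tubes without changing this sum.
\end{proof}

\begin{lemma}\label{connected}
Suppose that $\alpha$ has an adapted basis, and that $|a|\geq2$, $b\neq0$ and $\alpha^2\neq0$. Then $G(\alpha)\leq1+\frac12N(\alpha)$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the spirals given by Lemma \ref{block} for $H_1$ and the data $(a,b,n_1,w_1)$. Since $a$ and $b$ are nonzero, each component of $P$ covers $\Sigma$ and each component of $P'$ covers $F$. Thus each component contains one of the linear circles in which the corresponding spiral meets $f_1\times\gamma_1$. Since $P\cdot P'=\alpha^2/2\neq0$, the two families of circles are not parallel. Hence every component of $P$ meets every component of $P'$, and smoothing the double points gives a connected surface $S$ with $\chi(S)=-N(\alpha)$.

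It remains to add the classes $e_i\otimes v_i+f_i\otimes w_i$ for $i\geq2$. Over $H_i$, the surface $S$ is $H_i\times Z$. Choose distinct points $z_1,z_2\in Z$, and isotope $\gamma_i$ so that it meets $Z$ exactly in $z_1$. Let $\ell_1\co\R/\Z\to\gamma_i$ be a smooth loop based at $z_1$ which represents $v_i$. Let $\ell_2$ be a smooth loop based at $z_2$ which represents $w_i$ and misses both $\gamma_i$ and $Z\setminus\{z_2\}$.

Choose maps $\theta_1,\theta_2\co H_i\to\R/\Z$ which vanish near $\partial H_i$ and are dual to $\pm e_i$ and $\pm f_i$, respectively. Replace the sheet $H_i\times\{z_k\}$ by the graph of $\ell_k\circ\theta_k$, for $k=1,2$. These graphs are disjoint from each other and from the other sheets, and they agree with the old sheets near $\partial H_i$. The new surface is therefore embedded and diffeomorphic to $S$. For a suitable choice of the two signs, its class differs from that of $S$ by $e_i\otimes v_i+f_i\otimes w_i$. Doing this for each $i\geq2$ gives the required surface.
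\end{proof}

Together with Lemma \ref{adapted}, these two lemmas complete the proof of Theorem \ref{genus}.

\subsection{Factors of equal genus}

The hypothesis $h>g$ was used only to find an adapted basis. The same arguments give the following result:

\begin{theorem}\label{equal}
Suppose that $h=g\geq2$, and let $m$ be the modulus of the form $\beta$ associated to $\alpha$.
\begin{enumerate}
\item
If $\beta$ is degenerate or $m=1$, then the conclusions of Theorems \ref{main} and \ref{genus} hold for $\alpha$.
\item
If $m>0$ and $|\alpha^2|\geq2(g-1)m$, then the conclusions of Theorem \ref{main} hold for $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case Lemma \ref{adapted} provides an adapted basis. In the second, choose $r\equiv c\pmod m$ with $|r|<m$ and $r\alpha^2\geq0$. By Lemma \ref{diagonal}, there is a basis with $q_2=\cdots=q_h=r$. Then $ab+q_1=\alpha^2/2-(g-1)r$ has the same sign as $\alpha^2$, and so Lemma \ref{assemble} gives $x(\alpha)\leq N(\alpha)$.
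\end{proof}

\section{Applications}

In this section we assume that $h>g\geq2$.

\subsection{Classes of square zero}

The sign hypothesis always holds when $\alpha^2=0$, and so we have the following:

\begin{corollary}
If $\alpha^2=0$, then
$$x(\alpha)=|a|(2h-2)+|b|(2g-2).$$
A class is represented by disjoint embedded tori if and only if $a=b=\alpha^2=0$. Every such class has minimal genus at most $2h+1$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives the formula, and shows that $x(\alpha)=0$ exactly when $N(\alpha)=0$. A surface of complexity zero consists of tori and null-homologous spheres. The last statement follows from Theorem \ref{genus}.
\end{proof}

\subsection{The complement of a fiber}

Let $\Sigma^\circ$ be the complement of an open disk in $\Sigma$. On $\Sigma^\circ\times F$ we obtain the minimal complexity of every class.

\begin{corollary}
For each $\alpha=b[F]+\mu$ in $H_2(\Sigma^\circ\times F)$, the least complexity of a closed embedded surface in $\Sigma^\circ\times F$ representing $\alpha$ is $|\alpha^2|+|b|(2g-2)$.
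\end{corollary}

\begin{proof}
The lower bound holds already in $X$. When $a=0$, the surface of Lemma \ref{assemble} lies over $H_1\cup\cdots\cup H_h$, and we may choose these one-holed tori inside $\Sigma^\circ$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{examples}

Let $\alpha$ be the class of the graph of a smooth map $\Sigma\to F$ of degree one. Then $a=b=1$. The normal bundle of the graph is the pullback of $TF$, and so $\alpha^2=2-2g$. The graph has complexity
$$2h-2=N(\alpha)-2(2g-2).$$
Thus the lower bound in the second part of Theorem \ref{main} is attained, and the formula $x(\alpha)=N(\alpha)$ fails without the sign hypothesis. \\

Now suppose that $a=b=0$. The form $(\xi,\xi')\mapsto\langle\xi\cup\xi',\alpha\rangle$ on $H^1(X;\R)$ has rank $2\operatorname{rank}L$. It factors through the first cohomology of any representative, and so $G(\alpha)\geq\operatorname{rank}L$. Let $x_i,y_i$ be a symplectic basis of $H_1(F)$, and take
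$$\mu=\sum_{i=1}^g(e_i\otimes x_i+k_i\,f_i\otimes y_i),$$
where the $k_i$ are nonzero integers with sum zero. Then $N(\alpha)=0$, while $G(\alpha)\geq2g$. Some additive error is therefore necessary in Theorem \ref{genus}.

\section{Further remarks}

The main case left open is $ab\,\alpha^2<0$. The surfaces constructed here place the Euler characteristic of $\Sigma$ and that of $F$ on different sheets. The graph in Section \ref{examples} shows that, for this sign, a single sheet can account for both. We do not know for which classes such a saving is possible, or whether $x(\alpha)$ is then a function of $a$, $b$ and $\alpha^2$ alone. \\

When $g=h$, the congruence in Lemma \ref{modulus} is a real obstruction to our method. For example, in genus two the class
$$e_1\otimes x_1+f_1\otimes y_1+e_2\otimes x_2-f_2\otimes y_2$$
has square zero, and its diagonal entries are odd in every symplectic basis. Lemma \ref{assemble} gives $x(\alpha)\leq4$. We do not know whether this class is represented by disjoint tori.

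\end{document}
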